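# Optimal Size Reduction of the Transfer Matrix of Two-Dimensional Ising and Potts Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far the transfer matrix of a periodic square-lattice strip of width $r$ can be reduced, in a basis independent of the couplings, without losing its maximum eigenvalue. For the three-state Potts model the least possible order is the number of rows up to rotation, reflection and permutation of the states, about $3^r/12r$. For the Ising model in a magnetic field it is the number of rows up to rotation and reflection, about $2^r/2r$. In zero field it is $2^{\lfloor r/2\rfloor}$. The results hold for every $r\ge3$. In the first two cases we prove that products of reduced matrices are, up to scalars, Zariski dense in the general linear group. It follows that, for layered strips of long period, no smaller matrix with entries rational in the Boltzmann weights retains the maximum eigenvalue, however it is constructed.

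## Introduction

The free energy of a lattice strip is fixed by the maximum eigenvalue $\lambda_{\max}$ of its transfer matrix. For the Ising model in zero field this eigenvalue is known in closed form [1–3]. No such form is known at general temperature for the Ising model in a field or for the three-state Potts model. These models are studied on strips of finite width [4], and the order of the matrix limits the accessible widths.

Ghaemi and Parsafar [5] reduced the order by dividing the matrix into blocks with equal row sums and replacing each block by that sum. They checked in examples that $\lambda_{\max}$ is preserved, and left the magnetic field for later work. Reduction by a symmetry group goes back at least to Runnels and Combs [6] and remains standard [7]. Chang, Salas and Shrock [8] counted the symmetry classes in the cluster representation. All these constructions give upper bounds on the necessary order.

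Symmetry classes need not be optimal: in the zero-field Ising model, free fermions [3] give an exponentially smaller matrix. We know of no earlier proof that excludes a similar hidden reduction for the other two models. Wang [9] has argued that the recurrence order of open Potts strips attains the symmetry bound, appealing to diagonalizability and to semisimplicity of the Temperley–Lieb algebra. These properties alone do not exclude further invariant subspaces of the transfer matrix.

A related question arises in quantum control. The Lie algebra of the Ising ring with only a transverse field has dimension linear in $r$ [10, 11]. Open chains with two global fields are treated in [12], and the symmetric subspace of the ring is used for numerical control in [13].

In the present paper we find the least order for all three models and every width (Table 1). The matrices that attain it are known. The new results are the matching lower bounds for the Ising model in a field and for the Potts model, and the determination of their Lie algebras. The zero-field Ising case follows quickly from Kaufman's formula and is given in Appendix A. Our method follows the longest terms produced by local operators, much as Shiraishi [14] does in excluding local conserved quantities. Two general algebraic steps are proved in Appendices B and C.

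## Two-Dimensional Ising Model

Consider a square lattice whose rows are rings of $r\ge3$ sites, with spins $\sigma_i\in\{0,\dots,q-1\}$. We take $q=2$ in this section and $q=3$ in the next, and set up both cases together. A bond between equal spins has weight $m$. For $q=2$ each spin equal to 1 also has a field weight $z$, while for $q=3$ we put $z=1$. Let $x$ stand for $(m,z)$ or $m$, respectively. The transfer matrix is

$$T(x)=m^{A}z^{M}\prod_{i=1}^r(m+b_i). \tag{1}$$

Here $A$ counts the equal neighboring pairs in a row, $M$ counts the spins equal to 1, and $b_i$ changes spin $i$ to each of its other values with coefficient 1. We write $B=\sum_i b_i$.

Let $\Gamma$ be the group of rotations and reflections of the ring, combined for $q=3$ with all permutations of the three states. Let $g$ be the number of its orbits on rows, and let $V$ be the $g$-dimensional space of $\Gamma$-invariant complex vectors. Each non-identity element fixes $O(q^{r/2})$ rows. Burnside's lemma therefore gives $g\sim2^r/2r$ for $q=2$ and $g\sim3^r/12r$ for $q=3$.

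The restriction $\alpha(x)$ of $T(x)$ to $V$ is the matrix of block row sums, with the orbits as blocks. For positive weights, the Perron–Frobenius theorem shows that $\lambda_{\max}$ is simple and has a unique normalized positive eigenvector $\psi$. By uniqueness $\psi\in V$, so $\alpha$ retains $\lambda_{\max}$ [6].

By a *fixed reduction* we mean the action of $T(x)$ on $W/W'$, where $W'\subset W$ are subspaces independent of $x$ and invariant for all $x$ in some open set of positive weights. This includes every blocking with equal row or column sums, and every block obtained by a constant change of basis. Our main result is that, **for both models and all $r\ge3$**, the following statements hold.

**(a)** Every fixed reduction that retains $\lambda_{\max}$ has order at least $g$.

**(b)** If a blocking has equal row sums for all $x$, then each of its blocks lies within one orbit of $\Gamma$.

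**(c)** Let $p\ge2g^2$. The maximum eigenvalue of $T(x_1)\cdots T(x_p)$ has degree exactly $g$ over $\mathbb C(x_1,\dots,x_p)$. It is therefore not an eigenvalue of any smaller matrix whose entries are rational functions of the weights.

Let $\mathfrak g$ be the complex Lie algebra of operators on $V$ generated by the identity, $A$, $B$ and, for $q=2$ only, $M$. Appendix C derives (a)–(c) from

$$\mathfrak g=\mathfrak{gl}(V). \tag{2}$$

Let $v\in V$ be the orbit sum of the row $00\cdots0$, and put $U=\{Ov:O\in\mathfrak g\}$. By Appendix B, Eq.2 follows from a simple check on a spectrum together with

$$U=V. \tag{3}$$

If $O\in\mathfrak g$ maps $v$ to a multiple of itself, then $OU\subset U$, because $OO'v=[O,O']v+O'Ov$. We use such operators to build every row from $v$.

Now take $q=2$. Let $X,Y,Z$ be the Pauli matrices, $a=|1\rangle\langle0|$ and $\nu=|1\rangle\langle1|=(1-Z)/2$. A symbol such as $\sum ZXZ$ denotes a product on consecutive sites, summed around the ring.

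The algebra $\mathfrak g$ contains $\sum X$, $\sum Z$ and $\sum ZZ$. It is thus invariant under simultaneous rotations of all spins, and contains $\sum XX$, $\sum YY$ and $\sum(XZ+ZX)$. The identity

$$\textstyle\big[\sum ZZ,\big[\sum ZZ,\sum X\big]\big]=8\sum(X+ZXZ)$$

gives $\sum ZXZ$, and rotations give $\sum XZX$ and $\sum YZY$.

The part of an element of $\mathfrak g$ that changes $M$ by a given amount is again in $\mathfrak g$, since it is obtained by applying a polynomial in $\operatorname{ad}M$. This gives $\sum a$, $\sum aa$, $\sum(aZ+Za)$ and $\sum ZaZ$. Finally, $[\sum a,\sum ZaZ]=2\sum(aaZ+Zaa)$. Hence $\mathfrak g$ contains

$$\begin{aligned}
H&=\tfrac12\textstyle\sum(XX+YY), & S&=\textstyle\sum(\nu a+a\nu),\\
H_2&=\tfrac12\textstyle\sum(XZX+YZY), & S_2&=\textstyle\sum(\nu aa+aa\nu).
\end{aligned} \tag{4}$$

Every term of these operators annihilates a window of zeros, so they all preserve $U$.

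A *word* is a string of length at most $r$ whose first and last letters are nonzero. Pad a word $w$ with zeros to form a row, and let $[w]$ be the sum of its images under all elements of $\Gamma$. These vectors and $v$ span $V$. We prove $[w]\in U$ by induction on the length $n$ of $w$. The cases $n=1,2$ follow from $Bv\propto[1]$ and $S[1]=2[11]$.

Let $n\ge3$, let $F$ be any linear functional vanishing on $U$, and write $F(w)=F([w])$. By induction $F$ vanishes on words shorter than $n$. We must show that it vanishes on words of length $n$.

Suppose a local operator $O$ preserves $U$ and lengthens a word by at most $k$ letters. Apply it to $[u]$, where $u$ has length $n-k$. Only the full extension to the right, $R_Ou$, and the full extension to the left, $L_Ou$, can contribute to $F$. Therefore

$$F(R_Ou)+F(L_Ou)=0. \tag{5}$$

At the right end, $H,S,H_2,S_2$ replace the last letter 1 by $01$, $11$, $001$, $111$, respectively. At the left end they act by the mirror rules. Put $f(y)=F(1y1)$ for strings $y$ of length $n-2$. For $e=0,1$, Eq.5 gives

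$$f(y'e)=-f(ey'),\qquad f(y''ee)=-f(eey''). \tag{6}$$

The first relation says that a cyclic shift changes the sign of $f$. Two shifts give $f(y''ee)=f(eey'')$. Comparing with the second relation, we see that $f$ vanishes whenever two cyclically adjacent positions carry the same letter.

The remaining strings are single letters and alternating strings of even length. For these, one cyclic shift is the same as reversal. Reversal preserves $f$, so again $f=0$. This proves Eq.3.

To apply Appendix B, note that $v$ is the nondegenerate lowest eigenvector of $M$. The element $\sum\nu\nu$ of $\mathfrak g$ has a simple largest eigenvalue, while its smallest eigenvalue belongs to both $v$ and $[1]$. Its spectrum is therefore not symmetric. Eq.2 and statements (a)–(c) follow for the Ising model in a field.

## Two-Dimensional Three-State Potts Model

For $q=3$ we describe a row by its differences $d_i=\sigma_{i+1}-\sigma_i \pmod 3$, which sum to zero. The group $\Gamma$ acts by rotation, reversal and the negation $d\mapsto\bar d=-d$. A word now has letters $0,1,2$, nonzero ends, and sum zero modulo 3.

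Let $N=r-A$ count the nonzero letters. The *degree* of an operator is the amount by which it changes $N$. As before, the part of each degree of an element of $\mathfrak g$ lies in $\mathfrak g$.

The operator $B$ sends each adjacent pair $(d,e)$ to $(d+1,e-1)$ and to $(d-1,e+1)$. Its parts of degree $0,1,2$ are

$$\begin{aligned}
H:&\quad 10\leftrightarrow01,\quad 20\leftrightarrow02,\quad 12\leftrightarrow21;\\
S:&\quad 10\to22,\quad 01\to22,\quad 20\to11,\quad 02\to11;\\
C:&\quad 00\to12,\quad 00\to21.
\end{aligned} \tag{7}$$

The other parts are the transposes $S^t$ and $C^t$.

We need a family of three-site operators. Let $X_i$ add 1 to $d_i$, let $\Theta_i=X_{i-1}X_iX_{i+1}$, and for a function $\phi$ on $\{0,1,2\}$ define

$$E(\phi)=\sum_i\big(\Theta_i\,\phi(d_i)+\Theta_i^{-1}\phi(\bar d_i)\big). \tag{8}$$

We claim that $E(\phi)\in\mathfrak g$ whenever $\phi(0)+\phi(1)+\phi(2)=0$.

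Put $\omega=e^{2\pi\mathrm i/3}$, $Z_i=\omega^{d_i}$, $P=X_iX_{i+1}^{-1}$ and $Q=X_iX_{i-1}^{-1}$. The only terms of $B$ that fail to commute with $Z_i$ are $P^{\pm1}$ and $Q^{\pm1}$. For any function $f$,

$$[B,f(P,Q)Z_i]=\big(\kappa(P)+\kappa(Q)\big)f(P,Q)Z_i,\qquad \kappa(t)=(1-\omega)t+(1-\omega^2)t^{-1}.$$

We have $\kappa(\omega^j)=3(1-j)$ for $j=0,1,2$, and $PQ=\Theta_i^{-1}$. Consequently

$$\exp\!\big(\pm\tfrac{2\pi\mathrm i}{9}\operatorname{ad}B\big)Z_i=\omega^{\pm2}\,\Theta_i^{\pm1}Z_i. \tag{9}$$

Apply these two maps to $\sum_i(Z_i+Z_i^{-1})=2r-3N$, using the fact that $B$ commutes with negation. The results are nonzero multiples of $E(\phi)$ with $\phi(d)=\omega^{\pm d}$. These two functions span the functions of sum zero, which proves the claim.

Write $E_k(\phi(0),\phi(1),\phi(2))$ for the part of $E(\phi)$ of degree $k$, and define

$$\begin{aligned}
O_1&=E_2(0,1,-1),\qquad O_2=E_1(0,1,-1),\qquad O_3=E_0(-1,1,0),\\
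O_4&=\tfrac12\big([H,S]+S-[S^t,C]\big)+E_1(1,0,-1).
\end{aligned} \tag{10}$$

To evaluate $O_4$, note that terms acting on the same pair of sites contribute $-S$ to $[H,S]$ and nothing to $[S^t,C]$. The rest of $[H,S]$ is the sum of $[H_{12},S_{23}]+[H_{23},S_{12}]$ over three-site windows, and similarly for $[S^t,C]$. Eqs.7 and 8 give

$$\begin{array}{c|ccc|c}
\text{window}&[H,S]+S&[S^t,C]&E_1(1,0,-1)&O_4\\ \hline
000&0&0&0&0\\
100&|202\rangle-|022\rangle&|202\rangle+|022\rangle&|022\rangle&0\\
010&2|202\rangle&0&-|202\rangle&0\\
110&|212\rangle-|221\rangle&-|212\rangle-|221\rangle&0&|212\rangle\\
210&-2|111\rangle&0&0&-|111\rangle
\end{array}$$

The operators $O_1,\dots,O_4$ annihilate the windows $000$, $d00$ and $00d$. Like $H$ and $S$, they preserve $U$ and lengthen a word by at most one letter. Their complete rules at the right end are

$$\begin{array}{ll}
H:\ 1\to01, & S:\ 1\to22,\\
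O_1:\ 01\to121, & O_2:\ 01\to-(202),\quad 11\to221,\\
O_3:\ 21\to021,\qquad & O_4:\ 11\to212,\quad 21\to-(111).
\end{array} \tag{11}$$

A minus sign denotes the coefficient $-1$. Each rule also holds with all letters negated, and unlisted endings give zero. The left rules are the mirror images.

Three further operators lengthen a word by at most two letters:

$$[C^t,C]:\ 1\to001,\qquad E_2(1,0,-1):\ 1\to211,\qquad E_1(1,0,-1):\ 1\to022. \tag{12}$$

The first rule comes from $100\to121\to001$, and the others are read from Eq.8. All three operators act as scalars on windows of zeros, so they preserve $U$. Their right extensions are $R_HR_H$, $R_SR_S$ and $R_SR_H$.

We now repeat the induction on $n$, with $F$ invariant under reversal and negation. Eq.5 holds for all these operators when at least two zeros separate the ends of $u$ around the ring. With a single zero, which happens only for $n=r$, it still holds for $H$, $S$, $O_1$ and $O_2$. Indeed, the first two act on pairs, and the other two annihilate every window with middle letter 0.

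For $n=2$ we have $Cv\propto[12]$. For $n=3,4$ the following array lists all words $w$ up to symmetry. In each case Eq.5 reads $2F(w)=0$.

$$\begin{array}{c|cc|ccccc}
w&102&111&1002&1011&1122&1212&1221\\ \hline
O&H&S&H&H&S&O_1&O_2\\
u&12&12&102&111&111&102&111
\end{array}$$

Let $n\ge5$. An end of a word has type I, II or III if its two outermost letters, read outward, are $0d$, $dd$ or $\bar dd$. Left and right extensions by $H$ and $S$ commute, because they change different letters. We proceed in five steps, assuming $n<r$ in steps (2)–(4).

**(1) Both ends of type I, or both of type II.** Let $O$ be $H$ or $S$, and let $u$ have length $n-2$. Apply Eq.5 with $O$ to $R_Ou$ and to $L_Ou$, and with the corresponding operator of Eq.12 to $u$. The three quantities below then have all their pairwise sums zero, so

$$F(R_OR_Ou)=F(L_OR_Ou)=F(L_OL_Ou)=0. \tag{13}$$

Every word of the stated kind has the form $L_OR_Ou$.

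**(2) Ends of types I and II.** After a reversal if necessary, $w=L_HR_Su$. The last rule of Eq.12 gives $F(R_SR_Hu)+F(L_SL_Hu)=0$. Applying Eq.5 with $S$ to $R_Hu$ and to $L_Hu$ turns this into

$$F(w)=-F(L_SR_Hu). \tag{14}$$

If the right end of $u$ has type I, then $L_SR_Hu$ has the form $R_HR_Hu'$. If it has type II, then $w$ has the form $R_SR_Su'$. In both cases Eq.13 gives $F(w)=0$.

If it has type III, then $w=y111$ up to negation. Apply $O_4$ to $y21$. The left end has type I and contributes nothing, so $F(w)=0$.

**(3) An end of type III: direct cases.** By reversal and negation we may take $w=y\,e\,21$, where $e$ is a letter and $y$ has at least two letters.

Let $e=1$. If the left end has type II or III, apply $O_1$ to $y01$. If it has type I, apply $O_4$ to $y22$. The left contribution is zero in each case. Thus $F$ vanishes on every word of length $n$ ending in $121$ or $212$.

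Let $e=2$, and apply $O_2$ to $y11$. A left end of type III contributes nothing. A left end of type I contributes a word covered by step (2). So $F(w)=0$ in both cases.

Let $e=0$, and apply $O_3$ to $y21$. This gives $F(w)=0$ if the left end has type I or II.

**(4) The two remaining cases.** First let $e=2$, with left end of type II. Then $w=L_Su$ and $F(w)=-F(R_Su)$. Steps (1) and (2) apply to $R_Su$ unless the left end of $u$ has type III. In that event $w=ddd\,y\,21$ for a possibly empty string $y$. Applying $S$ to $\bar dd\,y\,21$ and $O_4$ to $\bar dd\,y\,12$, we obtain

$$F(ddd\,y\,21)=-F(\bar dd\,y\,222)=F(\bar d\bar d\bar d\,y\,12). \tag{15}$$

If $y$ is nonempty, its last letter is $e=2$. The last word in Eq.15 then ends in $212$, and step (3) applies. If $y$ is empty, then $d=2$ and $F(22221)=-F(12222)$. Reversal symmetry forces this value to be zero.

Next let $e=0$, with left end of type III. Applying $O_3$ gives

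$$F(\bar dd\,y0\,21)=-F(\bar dd\,0y\,21). \tag{16}$$

If $y$ has no nonzero letter, the two words coincide and $F(w)=0$. Otherwise we repeat Eq.16 until a nonzero letter precedes the final $21$. The left end still has type III, so step (3) applies.

**(5) The case $n=r$.** A word containing a zero is a rotation of a shorter padded word, so we may assume that $w$ has no zeros. If it contains $121$ or $212$ cyclically, we bring it to the form $y121$. Applying $O_1$ to $y01$ gives $F(w)=0$, since the left end is not of type I. Otherwise every run of equal letters has length at least two. Some rotation of $w$ then has both ends of type II, and step (1) applies.

This completes the induction and proves Eq.3. The vector $v$ is the nondegenerate lowest eigenvector of $N$. The eigenvalues of $N$ on $V$ are $0,2,3,\dots,r$, which do not form a symmetric set. Appendix B gives Eq.2, and statements (a)–(c) follow for the Potts model.

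Statement (b) also corrects the blocking rule of [5], which groups rows by the number of zero spins and the number of equal pairs at each distance. For $r=8$, consider the spin rows $00100112$ and $00011021$. Each has four zeros, and each has $\sum_i\delta(\sigma_i,\sigma_{i+l})=3,1,3,4$ for $l=1,2,3,4$. Only the second has three consecutive equal spins, so they lie in different orbits. That rule therefore cannot give equal row sums at all temperatures. This is also the first width at which the Potts free energies in [5] differ from those of de Queiroz [4].

## Conclusion

We have found the least order of a fixed reduction on periodic square-lattice strips of every width $r\ge3$. For the three-state Potts model and the Ising model in a field, it equals the number of symmetry classes of rows. Thus neither model has a counterpart of the temperature-independent fermionic reduction of the zero-field Ising model. For layered strips of long period, the bound holds for every matrix with rational entries. Eq.2 also shows that the corresponding quantum rings are fully controllable on their symmetric subspaces.

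We have not proved statement (c) for $p=1$. For a uniform Potts strip, or a uniform Ising strip in a field, a smaller reduction in a temperature-dependent basis is therefore not excluded. The triangular lattice and the case $q\ge4$ also remain open.

## Appendix A

We show that the least order for the zero-field Ising model is $2^{\lfloor r/2\rfloor}$.

In the fermion representation [3], take the states of the even sector in which each pair of momenta $\pm\pi j/r$, with $j$ odd and $0<j<r$, is either empty or full. They span an invariant space that is independent of $m$, contains $\psi$ and has dimension $2^{\lfloor r/2\rfloor}$. This gives the upper bound.

Put $s=(m-m^{-1})/2$ and $c_j=s+s^{-1}-\cos(\pi j/r)$. For $m>1$, Kaufman's formula [2] reads

$$\lambda_{\max}=m^r(2s)^{\lfloor r/2\rfloor}(m+1)^{r\bmod2}\prod_{j\ \mathrm{odd},\ 0<j<r}\Big(c_j+\sqrt{c_j^2-1}\Big). \tag{A1}$$

At a complex value of $m$ where $c_j=1$, we have $0<s+s^{-1}<2$. Hence $s\ne\pm1,\pm\mathrm i$, and $dc_j/dm\neq0$. At the same point $c_k\ne\pm1$ for every other index $k$ in the product. Each $c_j^2-1$ thus has a simple zero shared with none of the others.

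It follows that the signs of the square roots can be changed independently by automorphisms over $\mathbb C(m)$. For $m>1$, every nontrivial change of signs decreases the product. So $\lambda_{\max}$ has $2^{\lfloor r/2\rfloor}$ distinct conjugates, and no smaller matrix with entries in $\mathbb C(m)$ has it as an eigenvalue.

## Appendix B

Let $\mathfrak g\subset\mathfrak{gl}(V)$ be generated by Hermitian operators, including the identity. Suppose that

1. $v$ is the nondegenerate lowest eigenvector of a Hermitian $N\in\mathfrak g$;
2. $\mathfrak gv=V$;
3. some Hermitian element of $\mathfrak g$ has a spectrum, counted with multiplicity, that is not symmetric about any point.

We show that $\mathfrak g=\mathfrak{gl}(V)$.

The orthogonal complement of an invariant subspace is invariant. By condition 1 one of the two contains $v$, and by condition 2 that one is all of $V$. So $\mathfrak g$ acts irreducibly. Its anti-Hermitian part $\mathfrak k$ is then the sum of the imaginary scalars and a semisimple algebra. Hence $\mathfrak k$ is the Lie algebra of a compact connected group $\mathcal K$.

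Given $u\perp v$, choose $O\in\mathfrak g$ with $Ov=u$, and let $O_+$ be the part of $O$ that raises $N$. Then $O_+v=u$ and $O_+^\dagger v=0$, so the element $O_+-O_+^\dagger$ of $\mathfrak k$ sends $v$ to $u$. Also $\mathrm iv\in\mathfrak kv$. The orbit $\mathcal Kv$ is therefore open in its sphere. Being compact, it is the whole sphere.

We now use the classification of transitive actions on spheres [15], which was applied to controllability in [16]. It implies that a compact connected subgroup of $U(g)$ which contains the scalars and is transitive on the unit sphere is either $U(g)$ or conjugate to $U(1)\cdot Sp(g/2)$. In the second case every Hermitian element of $\mathfrak g$ has a symmetric spectrum, contrary to condition 3. Hence $\mathcal K=U(g)$.

## Appendix C

We derive statements (a)–(c) from Eq.2.

**Density of products.** We adapt the standard dimension argument for generating algebraic groups. Take $m\ne0,1,1-q$ and $z\ne0$, so that $\alpha(x)$ is invertible. Let $\mathcal Y_p$ be the Zariski closure in $GL(V)$ of the products $c\,\alpha(x_1)\cdots\alpha(x_p)$ with $c\ne0$. It is an irreducible variety.

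For every $\beta=c\,\alpha(x)$, both $\beta\mathcal Y_p$ and $\mathcal Y_p\beta$ lie in $\mathcal Y_{p+1}$. The dimensions are nondecreasing and lie between 1 and $g^2$, so $\dim\mathcal Y_l=\dim\mathcal Y_{l+1}$ for some $l\le g^2$. Then

$$\beta\mathcal Y_l=\mathcal Y_{l+1}=\mathcal Y_l\beta\qquad\text{for all such }\beta. \tag{C1}$$

By Eq.C1, the closed group $G=\{h:h\mathcal Y_l=\mathcal Y_l\}$ contains every $\beta^{-1}\beta'$ and every $\beta'\beta^{-1}$. Its Lie algebra therefore contains the scalars and the left and right logarithmic derivatives of $\alpha$.

Write $D=m^Az^M$ and $\Omega=\prod_i(m+b_i)$. From Eq.1,

$$mT^{-1}\partial_mT=\Omega^{-1}A\Omega+m\sum_i(m+b_i)^{-1}\ \longrightarrow\ A+r\qquad(m\to\infty). \tag{C2}$$

Similarly, at $z=1$,

$$(m-1)(\partial_mT)T^{-1}=(m-1)\Big(\frac Am+D\sum_i(m+b_i)^{-1}D^{-1}\Big)\ \longrightarrow\ r-\frac{B+r}{q}\qquad(m\to1). \tag{C3}$$

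For $q=2$ we also have $z(\partial_zT)T^{-1}=M$. The Lie algebra of $G$ thus contains $\mathfrak g$. By Eq.2, $G=GL(V)$, and so

$$\mathcal Y_p=GL(V)\qquad\text{for all }p\ge g^2. \tag{C4}$$

**Statements (a) and (b).** Invariance of a subspace is a polynomial condition on $x$, so it extends from an open set to all $x$. By Eq.C4, an invariant subspace meets $V$ either in $0$ or in $V$.

Suppose that $W/W'$ retains $\lambda_{\max}$. This eigenvalue is simple, so $\psi\in W$ and $\psi\notin W'$. Hence $V\subset W$ and $V\cap W'=0$, which gives $\dim W/W'\ge g$.

For a blocking with equal row sums, the vectors constant on blocks form an invariant subspace. It contains the constant vector, which lies in $V$, so it contains all of $V$. The indicator of each orbit is thus constant on blocks, which is (b).

**Statement (c).** The maximum eigenvalue of $T(x_1)\cdots T(x_p)$ is an eigenvalue of $\alpha(x_1)\cdots\alpha(x_p)$, again by the Perron–Frobenius theorem. It suffices to show that the characteristic polynomial of the latter product is irreducible.

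Let $k$ be the function field of $GL(V)$, with generic matrix $\xi$. By Eq.C4, the substitution $\xi=c\,\alpha(x_1)\cdots\alpha(x_{g^2})$ embeds $k$ in $k'=\mathbb C(c,x_1,\dots,x_{g^2})$. The algebraic closure $k_0$ of $k$ in $k'$ is finite over $k$. It is therefore unramified outside a proper closed subset $\mathcal Z$ of $GL(V)$.

For $h\in GL(V)$, let $k_h$ be the splitting field of $\det(\lambda-\xi h)$ over $k$. Its Galois group is the full symmetric group on the $g$ roots. Choose an invertible companion matrix $\xi_0$ with one double eigenvalue and all others simple. Let $\Delta$ be the component of the discriminant hypersurface through $\xi_0$. Near $\xi_0$ the coefficients of the characteristic polynomial are part of a coordinate system, so a small loop around $\Delta$ exchanges two roots. The inertia groups of $k_h$ over $\Delta h^{-1}$ are therefore generated by transpositions, and by conjugacy every transposition occurs.

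Since $p-g^2\ge g^2$, Eq.C4 lets us take $h$ to be a scalar times a numerical product of the remaining factors, with $\xi_0h^{-1}\notin\mathcal Z$. Then $k_h\cap k'=k_h\cap k_0$ is unramified along $\Delta h^{-1}$. It is fixed by all transpositions and so equals $k$. The Galois group of $\det(\lambda-\xi h)$ over $k'$ is thus still the full symmetric group, and this polynomial is irreducible over $k'$.

The characteristic polynomial of $\alpha(x_1)\cdots\alpha(x_p)$ is monic with polynomial coefficients. By Gauss's lemma, any factorization of it would survive the above specialization and rescaling. It is therefore irreducible, which proves (c).

## References

[1] L. Onsager, *Phys. Rev.* **65**, 117 (1944).

[2] B. Kaufman, *Phys. Rev.* **76**, 1232 (1949).

[3] T. D. Schultz, D. C. Mattis and E. H. Lieb, *Rev. Mod. Phys.* **36**, 856 (1964).

[4] S. L. A. de Queiroz, *J. Phys. A* **33**, 721 (2000).

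[5] M. Ghaemi and G. A. Parsafar, arXiv:cond-mat/0406665.

[6] L. K. Runnels and L. L. Combs, *J. Chem. Phys.* **45**, 2482 (1966).

[7] Y. Hu and P. Charbonneau, arXiv:2106.08442.

[8] S.-C. Chang, J. Salas and R. Shrock, arXiv:cond-mat/0108144.

[9] Y.-Z. Wang, arXiv:2608.21789.

[10] D. D'Alessandro and Y. Isik, *J. Phys. A* **58**, 115202 (2025).

[11] J. Allcock, M. Santha, P. Yuan and S. Zhang, arXiv:2407.12587.

[12] H.-Y. Hu et al., arXiv:2508.19075.

[13] A. Muratori, V. M. Stojanovic, E. Cuestas, T. Calarco and F. Motzoi, arXiv:2512.19545.

[14] N. Shiraishi, *Europhys. Lett.* **128**, 17002 (2019).

[15] D. Montgomery and H. Samelson, *Ann. Math.* **44**, 454 (1943); A. Borel, *Bull. Amer. Math. Soc.* **55**, 580 (1949).

[16] F. Albertini and D. D'Alessandro, *IEEE Trans. Automat. Control* **48**, 1399 (2003).

[17] The On-Line Encyclopedia of Integer Sequences, A000029 and A056353.

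Table 1. Least order of a fixed reduction on the square lattice, compared with the orders reported in [5]. The orbit counts are taken from [17].

| Width $r$ | Ising, order in [5] | Ising, least order in zero field | Ising, least order in a field | Potts, order in [5] | Potts, least order |
|---|---|---|---|---|---|
| 4 | 6 | 4 | 6 | 13 | 6 |
| 6 | 13 | 8 | 13 | 49 | 22 |
| 8 | 29 | 16 | 30 | 230 | 100 |
| 10 | 75 | 32 | 78 | 1311 | 582 |
| 11 | 126 | 32 | 126 | 3417 | 1464 |
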